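\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BF{\mathbb F}
\def\cS{\mathcal S}
\def\cM{\mathcal M}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\ot{\otimes}
\def\ve{\varepsilon}
\def\ind{\mathrm{ind}}
\def\wri{\mathrm{wr}}

\title[Incompressible surfaces and skein modules]{Incompressible Surfaces and Finite Generation of the Kauffman Bracket Skein Module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed oriented irreducible 3-manifold. Detcherry, Kalfagianni and Sikora conjectured that the Kauffman bracket skein module of $M$ is finitely generated over $\BZ[A^{\pm1}]$ exactly when $M$ is not Haken. We prove that an incompressible surface of genus at least two always prevents finite generation. This establishes the conjecture for every closed hyperbolic Haken manifold.
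\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed oriented 3-manifold. The Kauffman bracket skein module $\cS(M)$ is a module over $\BZ[A^{\pm1}]$ which deforms the ring of $SL_2$-characters of $\pi_1(M)$ \cite{Bu,PS}. It has finite rank \cite{GJS}. A basic problem, going back to \cite[Problem 1.92]{Ki}, is to decide how its structure reflects the essential surfaces in $M$.

Detcherry, Kalfagianni and Sikora \cite[Conjecture 1.1]{DKS} conjectured that $\cS(M)$ is finitely generated if and only if $M$ is irreducible and not Haken. They proved this for Seifert manifolds and for manifolds with infinitely many characters. Belletti and Detcherry \cite{BD} treated a family of connected sums and gave criteria for torsion. Counting characters cannot settle the problem, since there are hyperbolic Haken manifolds with only finitely many characters \cite{BZ}. Our main result says that the skein module detects their surfaces nevertheless.

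\begin{thm}[See Theorem \ref{t.main}]\label{thm.1}
Suppose a closed oriented irreducible 3-manifold $M$ contains a two-sided incompressible surface of genus at least $2$. Then $\cS(M)$ is not finitely generated over $\BZ[A^{\pm1}]$. In particular this holds for every closed oriented hyperbolic Haken manifold.
\end{thm}

We do not treat non-Haken manifolds, reducible manifolds, or manifolds whose only incompressible surfaces are tori. We also do not treat the part of the conjecture that concerns tameness over $\BQ[A^{\pm1}]$.

If $\cS(M)$ were finitely generated, then over $\BF_2(A)$ it would be spanned by the links disjoint from the surface. The second result shows that this never happens, and gives the exact number of intersections needed.

\begin{thm}[See Theorem \ref{t.span}]\label{thm.2}
Let $S$ be a two-sided incompressible surface of genus $g\ge2$ in an irreducible rational homology sphere $M$. The skein module of $M$ over $\BF_2(A)$ is spanned by the links meeting $S$ in at most $2g-2$ points, and is not spanned by the links meeting $S$ in fewer points.
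\end{thm}

We prove this by a state sum on spines of the two sides of $S$. The state sum is a version, with endpoints on $S$, of the quantum trace \cite{BW,GY1,PP}, written in the style of Turaev's shadows \cite{Tu}. As in \cite{GY2}, it is evaluated on the tetrahedron index of \cite{DGG}. The spines come from sutured hierarchies \cite{Ga,Sc}, in the manner of Lackenby's taut triangulations of manifolds with torus boundary \cite{La}. In higher genus the hierarchy ends in polyhedra which are more complicated than tetrahedra, and we handle these algebraically.

The paper is organized as follows. Section \ref{s.skein} reduces both theorems to the construction of a bilinear form on tangles. Section \ref{s.spine} constructs the spines. In Section \ref{s.mod} we attach a module to each vertex of a spine and prove a non-vanishing result. Section \ref{s.state} builds the bilinear form, and Section \ref{s.end} completes the proofs of Theorems \ref{thm.1} and \ref{thm.2}.

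\section{Skein modules and separating surfaces}\label{s.skein}

\subsection{Notations and conventions}
Three-manifolds are compact and oriented, and embedded surfaces are two-sided. The skein module is spanned by isotopy classes of framed links. A crossing equals $A$ times its $A$-smoothing plus $A^{-1}$ times the other smoothing, and a trivial loop equals $-A^2-A^{-2}$.

Let $K$ be the field of Puiseux series in $A$ over $\BF_2$, and put $u=A^2$, $q=u^2$. Over $K$ signs play no role. We allow half-integer framings, a positive half twist of the framing being the factor $A^{3/2}$.

In this section $M=N_1\cup_S N_2$, where $S$ is a closed connected surface.

\subsection{Characters in characteristic two}
Let $k=\overline{\BF}_2$, let $\Pi=\pi_1(M)$, and let $B$ be the skein module over $k$ at $A=1$. It is a commutative algebra generated by the classes $t_\alpha$ of loops, with $t_1=0$ and $t_\alpha t_\beta=t_{\alpha\beta}+t_{\alpha\beta^{-1}}$. Its homomorphisms to $k$ are the traces of the representations $\Pi\to SL_2(k)$; see \cite{PS} and \cite[Lemma 1.9, Theorem A]{Ch}.

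\begin{prop}\label{p.class}
If $\dim_kB<\infty$, then the links disjoint from $S$ span $B$.
\end{prop}

\begin{proof}
These links span a subalgebra $B_0$. Assume $B_0\ne B$. We will find infinitely many characters of $\Pi$, which is a contradiction.

By Nakayama's lemma, $B_0$ has a maximal ideal $\mathfrak m$ such that $C=B/\mathfrak mB$ is not spanned by $1$. Extend $t$ linearly to $C[\Pi]$, and let $E$ be the quotient of $C[\Pi]$ by the kernel of the form $t(xy)$. The anti-involution $\bar\alpha=\alpha^{-1}$ of $E$ satisfies $x+\bar x=t(x)$. Let $\Pi_0,\Pi_1,\Pi_2$ be the fundamental groups of $S,N_1,N_2$, and let $E_i\subset E$ be the $k$-span of $\Pi_i$. Then $t(E_i)\subset k$. Since $C\neq k$, neither $E_1$ nor $E_2$ equals $E_0$.

Case 1: $t$ is not zero on $\Pi_0$. Then $E_0$ contains an idempotent $e$ of trace $1$, and
\[E_i=ke\oplus U_i\oplus V_i\oplus k\bar e,\qquad U_i=eE_i\bar e,\quad V_i=\bar eE_ie.\]
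For $x\in U_i$, $y\in V_j$ we have $xy=t(xy)e$ and $yx=t(xy)\bar e$. Hence these traces generate $C$, and we may assume $t(U_1V_2)\not\subset k$. Thus $U_1\neq U_0$ and $V_2\ne V_0$.

Linear forms $\phi_i$ on $U_i$ and $\psi_i$ on $V_i$ with $\phi_i(x)\psi_i(y)=t(xy)$ define a representation of $\Pi_i$. If the two pairs agree on $U_0$ and $V_0$, we get a representation of $\Pi$, whose character determines $\phi_1\ot\psi_2$. Note that $t(U_iV_i)\neq0$ forces $\dim U_i=\dim V_i=1$.

If $t(U_iV_i)=0$ for both $i=1,2$, take $\psi_1=\phi_2=0$ and any $\phi_1,\psi_2$ vanishing on $U_0,V_0$. If it is non-zero for both, then $U_0=V_0=0$ and we can rescale $(\phi_2,\psi_2)$. If it is non-zero only for $i=1$, then $U_0=0$; fix $(\phi_1,\psi_1)$, take $\phi_2=0$, and let $\psi_2$ be any extension of $\psi_1|_{V_0}$. The remaining case is symmetric. In all cases there are infinitely many characters.

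Case 2: $t=0$ on $\Pi_0$. A homomorphism $C\to k$ gives a representation $\rho$ whose trace on each $\Pi_i$ is $t$. We may assume $\rho(\Pi_0)$ lies in the upper unitriangular group $\mathcal U$. Suppose $t=0$ on $\Pi_i$, where $i=1$ or $2$. Then $x=\bar x$ in $E_i$, so $E_i$ is a quotient of $k[H_1(\Pi_i;\BF_2)]$. As $E_i\neq E_0$, there is a non-zero homomorphism $\nu_i:\Pi_i\to\BF_2$ vanishing on $\Pi_0$.

If $\rho|_{\Pi_1}$ and $\rho|_{\Pi_2}$ are reducible, then each $\Pi_i$ has a non-central representation which is trivial on $\Pi_0$: either the semisimplification of $\rho|_{\Pi_i}$, or a unipotent one given by $\nu_i$. Conjugating one of the two produces infinitely many characters. If instead $\rho|_{\Pi_2}$, say, is irreducible, it is enough to deform $\rho|_{\Pi_1}$ relative to $\Pi_0$. Conjugation by $\mathcal U$ does this unless $\rho(\Pi_1)\subset\mathcal U$. In that case we add multiples of $\nu_1$ to the upper right entry.
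\end{proof}

\subsection{Tangles}
We now work over $K$. Fix $n$ framed points on $S$. For tangles $x$ in $N_1$, $\beta$ in $S\times[0,1]$ and $y$ in $N_2$ ending at these points, we write $x\beta$ and $\beta y$ for the composites. Let $J_n$ be the ideal spanned by those $\beta$ which meet some level $S\times\{s\}$ in fewer than $n$ points. A {\em turnback} is an arc of a tangle which is parallel into $S$ in the complement of the other strands. A {\em push} is a framed braid moving one point once around a simple closed curve.

\begin{lemma}\label{l.braid}
For $n\ge2$ the following hold modulo $J_n$.

(a) Every tangle in $S\times[0,1]$ is a linear combination of framed braids.

(b) For a suitable orientation of $S$, braids satisfy $\beta\beta'=u^{[\beta]\cdot[\beta']}\beta'\beta$, where $[\beta]\in H_1(S)$ is the homology class.

(c) $(A^{2n}-A^\kappa)\,\mathrm{id}=0$, where $\kappa$ does not depend on $n$.
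\end{lemma}

\begin{proof}
(a) Shift the top points slightly, project to $S$ and resolve all crossings. A resulting diagram either lies in $J_n$, or is a braid together with some loops. Slide a loop past a neighboring endpoint. This creates one crossing, and both of its smoothings have fewer loops.

(b) The half twists exchanging two points along an arc, and the twists of a framing, are powers of $A$ modulo $J_n$. They normally generate the kernel of the map from the framed braid group to $H_1(S)$. So commutators are scalars depending only on homology classes. Pushes of two different points commute if their curves are disjoint, and commute up to a full twist if the curves meet once.

(c) Put $n-2$ of the points in a disk $D$, and push one of the other two around $\partial D$. This push is null-homologous in $S\setminus D$. The argument in (b), applied to two points on $S\setminus D$, shows that it is a power of $A$ independent of $n$. It is also the product of $n-2$ full twists and a fixed framing twist.
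\end{proof}

\begin{prop}\label{p.ext}
Let $n\ge2$, and let $b(x,y)$ be a non-zero bilinear form on the skein modules of tangles with $n$ endpoints in $N_1$ and $N_2$. Assume:

(i) $b(x,y)=0$ if $x$ or $y$ has a turnback;

(ii) for each push $\beta$ there is $\ell(\beta)\in\BZ$ with $b(x\beta,y)=u^{\ell(\beta)}b(x,\beta y)$ for all $x,y$.

\noindent Then $\cS(M)\ot K$ is spanned by the links meeting $S$ in at most $n$ points, and not by those meeting $S$ in fewer points.
\end{prop}

\begin{proof}
By (i), $b$ vanishes when $x$ or $y$ factors through fewer than $n$ points. Hence (ii) holds with $\ell=0$ for half twists and framing twists. It therefore holds for all braids, and $\ell$ is a homomorphism $H_1(S)\to\BZ$. By Lemma \ref{l.braid}(b), replacing $b(x,y)$ by $b(x,\beta_0y)$ for a suitable braid $\beta_0$ makes $\ell=0$. Extend $b$ by zero to tangles with fewer endpoints. By Lemma \ref{l.braid}(a), $b(x\beta,y)=b(x,\beta y)$ for every tangle $\beta$ with at most $n$ points at each end.

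Since $b\neq0$, Lemma \ref{l.braid}(c) gives $\kappa=2n$. So for $m>n$ the identity on $m$ points is a sum $\sum a_ia_i'$ of composites through at most $n$ points. This gives the spanning statement. Define $f(x\cup y)=\sum b(xa_i,a_i'y)$. For any tangle $\beta$ in $S\times[0,1]$, inserting such sums at both ends of $\beta$ shows that $f(x\beta\cup y)=f(x\cup\beta y)$. Thus $f$ is a functional on $\cS(M)\ot K$. It is non-zero, and it vanishes on links meeting $S$ in fewer than $n$ points.
\end{proof}

\section{Taut spines}\label{s.spine}

Throughout this section $N$ is an irreducible 3-manifold with $H_2(N;\BZ)=0$, whose boundary $S$ is connected, incompressible, and of genus $g\ge2$.

\subsection{Formulation of result}
A {\em taut sphere} is a triangulation $\Sigma$ of the 2-sphere, not necessarily simplicial, with $n\geq3$ vertices, $n-2$ black triangles and $n-2$ white triangles, such that
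\begin{equation}\label{e.hall}
\text{any $j\ge1$ black triangles have at least $j+2$ distinct vertices.}
\end{equation}
Every vertex then lies on a black triangle. A simple closed curve which misses the interiors of the black triangles and passes through at most one vertex cannot have vertices on both sides, since \eqref{e.hall} would allow at most $n-3$ black triangles. So no edge is a loop. This and \eqref{e.hall} also show that the triangles of each color, glued along their common edges, form polygons with distinct vertices and no interior vertex.

A {\em taut spine} of $N$ is a 2-complex $X\subset N$ consisting of vertices, triple lines and surfaces called {\em regions}, such that $N$ is the mapping cylinder of the natural projection $\pi:S\to X$. We require that near each vertex $X$ is the cone on the graph dual to a taut sphere, and that each triple line joins a black triangle to a white one. Regions need not be disks, or even orientable. Their corners correspond to the edges of the taut spheres. Given numbers $\tau_e$ on these edges, the {\em index} of a region $R$ is
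\begin{equation}\label{e.ind}
\ind_\tau(R)=\chi(R)-\tfrac12\sum_{\text{corners }e\text{ of }R}(1-\tau_e).
\end{equation}
One should think of $\tau_e$ as the angle of the corner, a straight angle being $1$. Let $\tau^0_e=1$ if $e$ separates triangles of different colors, and $\tau^0_e=0$ otherwise.

\begin{prop}\label{p.spine}
The manifold $N$ has a taut spine with $\ind_{\tau^0}(R)\le0$ for every region $R$.
\end{prop}

The proof is a sutured hierarchy of the double of $N$ which is symmetric under the reflection. We adapt the arguments of \cite{Ga,Sc,La}.

\subsection{Pieces}
A {\em piece} is a connected 3-manifold $P$ with $H_2(P)=0$ whose boundary is divided into surfaces $\delta,R_+,R_-$ and a union $\gamma$ of rectangles, called sutures. Each suture has two short sides on $\delta$, one long side on $R_+$ and one on $R_-$. We require that $R_+\cap R_-=\emptyset$ and that each component of $R=R_+\cup R_-$ meets $\delta$. A prefix $D$ denotes the double along $\delta$, so $(DP,D\gamma)$ is a sutured manifold.

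An {\em ideal surface} $F$ has its boundary in $\delta$ except for finitely many arcs, its {\em sides}. Its {\em area} is $a(F)=-\chi(DF)$. Area is additive under gluing along sides, and an ideal $p$-gon has area $p-2$. An arc in $R$ with ends on $\delta$ is {\em essential} if it does not cut off a monogon.

The piece is {\em taut} if $P$ and $DP$ are irreducible, no component of $R$ has negative area, and $DR_\pm$ are incompressible and minimize the Thurston norm in $H_2(DP,D\gamma)$. Then $\delta$ is incompressible. Moreover, neither an essential arc nor a long side of a suture is the side of a monogon in $P$. The manifold $N$, with $\delta=S$, is a taut piece.

Let $F\subset P$ be a cooriented ideal surface whose sides lie in $R$ or run along sutures. Cutting along $F$ gives a manifold $P'$, in which $R'_\pm$ consists of $R_\pm$, cut open, and one copy of $F$. A side of $F$ in $R$ produces one new suture and one {\em seam}, along which a copy of $F$ is joined to $R$.

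\begin{lemma}\label{l.cut}
Let $P$ be taut. Every non-zero $\alpha\in H^1(P;\BZ)$ is dual to an incompressible ideal surface $F$ without closed components, whose sides in $R$ are essential, such that the components of $P'$ are taut pieces.
\end{lemma}

\begin{proof}
Choose essential arcs cutting each component of $R$ into one disk. Represent $\alpha|_R$ by a union $C$ of copies of these arcs, with parallel copies cooriented coherently. Then $\alpha$ is dual to a class $z\in H_2(P,\delta\cup C\cup\gamma)$ whose boundary runs once along each arc of $C$. Put $z_p=z+p[R_+]=z+p[R_-]$.

Let $U$ be the union of $D\gamma$ and annuli around $DC$. It is incompressible, so the Thurston norm $x$ is a seminorm on $H_2(DP,U)$ \cite{ThW,Sc}. The integer-valued function $x(Dz_p)$ of $p$ is convex, with asymptotic slope $a(R_+)=a(R_-)$. Fix $p$ so large that $\partial z_p$ runs positively along every suture and
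\[x(Dz_{p+1})=x(Dz_p)+a(R_\pm).\]

Represent $Dz_p$ by a minimizing surface without spheres, whose boundary circles are symmetric and coherently oriented in each annulus, and which meets $\delta$ minimally. Its two halves have no components of negative area: a disk with boundary in $\delta$ could be removed by an isotopy, and there are no monogons. Their areas have average $x(Dz_p)$. So one half, viewed in $P$, is a surface $F$ representing $z_p$ with $a(F)\le x(Dz_p)$. Discard closed components and components whose doubles are compressible tori; these are null-homologous.

The surface $R'_\pm$ represents $z_{p+1}$, has area $a(F)+a(R_\pm)$, and has no component of negative area. Hence $DR'_\pm$ is norm minimizing in $DP$, and so in $DP'$. As $U$ is incompressible, only torus components of $DR'_\pm$ could compress in $DP$. Such a torus contains no seam. Otherwise it would contain a bigon of $R\setminus C$ with seams on both sides, which the coorientation of $C$ excludes. So it is a component of $DR$ or $DF$ and is incompressible. It follows that $DF$ and $F$ are incompressible, so $DP'$ and $P'$ are irreducible. Finally $H_2(P')=0$, because $F$ has no closed components.
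\end{proof}

\subsection{Complexity}
Let $h(P)$ be the maximal number of disjoint, pairwise non-parallel closed incompressible surfaces in $P$. It is finite, and it is zero exactly for handlebodies. The {\em size} of a properly embedded disk $\Delta$ is
\[s(\Delta)=\#\{\text{passages of $\partial\Delta$ across }\gamma\}+\tfrac12|\partial\Delta\cap\partial\delta|-2 .\]
A disk of negative size is a monogon, or has its boundary in $R$ or in $\delta$. In a taut piece it is therefore boundary parallel.

The {\em complexity} of a taut handlebody is the least multiset of sizes of a system of disks cutting it into one ball. Here a multiset gets smaller when an element is replaced by finitely many smaller ones; this is a well-ordering. We order taut pieces first by $h$ and then, for handlebodies, by complexity. A handlebody is {\em terminal} if it has a system consisting of disks of size zero. In particular balls are terminal.

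\begin{lemma}\label{l.term}
If the taut piece $P$ is not terminal, then $\alpha$ can be chosen so that all components of $P'$ are smaller than $P$.
\end{lemma}

\begin{proof}
Suppose $h(P)>0$. Compressing $\partial P$ as far as possible leaves a component $Q$ with incompressible boundary which is not a ball. Choose $\alpha$ non-zero on $\partial Q$. Non-parallel closed incompressible surfaces in $P'$ remain so in $P$, since $F$ is incompressible and has no closed components. A maximal family in $P$ contains a copy of each component of $\partial Q$, so it cannot miss $F$. Hence $h$ drops.

Now let $P$ be a handlebody, and let $\cD=\{\Delta_i\}$ be a minimal system with $s(\Delta_1)>0$. Take $\alpha$ dual to $\Delta_1$. Keeping the sizes and homology classes of the disks, minimize in turn $|\partial\cD\cap\partial F|$, the number of these points lying in $R$, and the number of circles in $\cD\cap F$.

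We claim that no arc or circle of $\cD\cap R'$ cuts off a monogon or a disk from $R'$. Otherwise take an innermost one. The seams divide the disk it cuts off. No seam there has both ends on $\delta$, as the sides of $F$ are essential. So there is an outermost part $E$, lying in $R$ or in a copy of $F$, whose boundary outside $\cD$ is empty or is a single arc passing from a seam to $\delta$ exactly $c\le1$ times.

If $E\subset R$, pushing $\partial\cD$ across $E$ lowers a size or one of the minimized numbers. If $E\subset F$ is bounded by a circle of $\cD\cap F$, an isotopy removes this circle. Otherwise $E$ is a boundary compression of some $\Delta_i$. It yields two disks whose sizes are at least $c-2$ and add up to $s(\Delta_i)+c-2$. One of them can replace $\Delta_i$ in the system. By minimality it has size $s(\Delta_i)$, so the other is boundary parallel, and the homology class is unchanged. But $|\partial\cD\cap\partial F|$ has dropped. This proves the claim.

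Thus $F$ cuts each $\Delta_i$ along arcs into disks of $P'$. Their sizes add up to $s(\Delta_i)$, and they are non-negative by the claim and the tautness of $P'$. These disks cut $P'$ into balls, since the components of $F\setminus\cD$ are disks. If a part of $\Delta_1$ has size $s(\Delta_1)$, then it has different balls on its two sides, for otherwise some loop would cross $\Delta_1$ once and miss $F$. So this part can be omitted. In either case the remaining disks have a smaller multiset of sizes than $\cD$, and they contain a system for each component of $P'$.
\end{proof}

\subsection{Proof of Proposition \ref{p.spine}}
Collapse the sutures of a taut piece $P$ to arcs. A {\em cellulation} of $R$ is a decomposition into ideal triangles and bigons along essential arcs. We show by induction that every cellulation extends to a decomposition of $P$ into ideal polyhedra, with cooriented triangles and bigons as faces, having the following two properties. Here a face of a polyhedron is black if it is cooriented outward, and white otherwise.
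\begin{itemize}
\item[(P1)] For each polyhedron, either collapsing the bigons gives a taut sphere, or all faces are bigons and both colors occur.
\item[(P2)] The faces around an interior edge are not all cooriented in the same rotational sense.
\end{itemize}
Property (P2) holds at any edge interior to a cooriented surface made of faces.

Any two cellulations are related by flips and by adding or deleting parallel arcs \cite{Ha}. Each such move is realized by attaching a flat polyhedron satisfying (P1). So it is enough to extend one cellulation. For the inductive step, cellulate $F$, and cellulate $R$ using the sides of $F$. Extend over $P'$, and reglue the two copies of $F$.

Let $P$ be terminal. Slide the passages of the disks across sutures into $\delta$. The disks become ideal bigons with essential sides; coorient them arbitrarily. Cutting along them gives a ball. By incompressibility the parts of $\delta$ and $R$ on its boundary are disks. Triangulate the faces with more than three sides. No edge is a loop, since it would be the side of a monogon. If all faces are bigons, both colors occur, for otherwise $DR$ would be a compressible torus.

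Suppose $j$ triangles of $R_+$ have $m\le j+1$ vertices on the ball. We may assume that their union with these vertices is connected. Its complementary regions are polygons with at least two sides, of total area $2m-4-j<j$. Replace the $j$ triangles by copies of these polygons pushed into the ball. This gives a surface homologous to $R_+$, of smaller area and without components of negative area, contradicting tautness. So \eqref{e.hall} holds, and it holds equally for white triangles. As there are $2n-4$ triangles in all, each color has $n-2$. This proves (P1) and completes the induction.

Apply this to $N$, and let $X$ be the dual complex. Its regions are unions of the polygons dual to the edges, glued along the segments dual to the bigons. Give a corner of such a polygon angle $1$ if the two faces have different colors, and $0$ otherwise. By (P2) each polygon has at least two corners of angle $0$, so its index is at most $0$. A polyhedron made of bigons gives an interior point of a region with total angle at least $2$. At a vertex of $X$, the total angle of a corner of a region is at least $\tau^0_e$. By the Gauss--Bonnet formula, $\ind_{\tau^0}\le0$ for every region. \qed

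\section{Modules of taut spheres}\label{s.mod}

\subsection{Definitions}
Let $\Sigma$ be an oriented taut sphere. Let $C(\Sigma)$ be the group of integer functions on the edges with even sum on each triangle. For functions $h,h'$ on a cyclically ordered triple $(a,b,c)$, let $\det(h,h')$ be the sum of $h_ah'_b-h_bh'_a$ and its two cyclic permutations. Let $y_e$ be twice the indicator function of the edge $e$, and put
\[\omega(h,h')=\tfrac14\sum_{\text{triangles}}\det(h,h'),\qquad(\partial h)_e=2\omega(y_e,h).\]
List the edges $e_1,\dots,e_d$ at a vertex so that the corner between $e_i$ and $e_{i+1}$ contributes $-1$ to $\omega(y_{e_i},y_{e_{i+1}})$. Their indicator function is a {\em vertex vector}. The vertex vectors span the kernel of $\partial$ over $\BQ$.

An {\em angle function} is an integer function $\tau$ on the edges with $\tau\equiv\tau^0\pmod 2$ and with sum $2$ at every vertex. An {\em origin} is a rational function $\rho$ on the edges with sum $2$ at every vertex. Let $\cM(\Sigma)$ be the $K$-vector space with basis $[\tau]$ indexed by the angle functions, with the operators
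\[T_h[\tau]=u^{h\cdot(\tau-\rho)/4}[\tau+\partial h],\qquad Y_e[\tau]=u^{1-\tau_e}\,T_{y_e}[\tau].\]
The kernel of $\partial$ acts trivially. So a change of origin amounts to rescaling the basis. One has $T_hT_{h'}=u^{\omega(h,h')}T_{h+h'}$, each $Y_e$ commutes with each $T_h$, and for any edges
\begin{equation}\label{e.prod}
Y_{e_m}\cdots Y_{e_1}[\tau]=u^{\sum_i(1-\tau_{e_i})+\sum_{i<j}\omega(y_{e_i},y_{e_j})}\,T_{\sum_i y_{e_i}}[\tau].
\end{equation}
In particular $Y_{e_d}\cdots Y_{e_1}=1$ around a vertex $v$. Hence the image of
\[Q_v=1+Y_{e_1}+Y_{e_2}Y_{e_1}+\dots+Y_{e_{d-1}}\cdots Y_{e_1}\]
does not depend on the first edge. Operators of this form appear in \cite{SSZ}.

Given finitely many taut spheres $\Sigma_i$, a {\em solution} is a linear functional on $\bigotimes\cM(\Sigma_i)$ vanishing on the images of all $Q_v$. A subgroup $\Gamma\subset\bigoplus C(\Sigma_i)$ which is isotropic for the sum of the forms $\omega$ acts on solutions through the operators $T_h$.

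\subsection{Tetrahedra}
On a tetrahedron, opposite edges have equal angles and equal operators. Call the operators $Y_1,Y_2,Y_3$, in their order around a vertex, where $\tau^0=(1,1,0)$. Take $\tau^0$ as the origin, and write $[m,n]$ for the angle function $(1-2m,1-2n,2m+2n)$. The relations $Q_v$ become
\begin{equation}\label{e.tet}
[m,n]=u^n[m+1,n]+u^{-m}[m,n+1].
\end{equation}
Identifying $h$ with the translation of $\BZ^2$ that it induces, we have $T_h[x]=u^{\omega(h,x)}[x+h]$, where $\omega((m,n),(m',n'))=nm'-mn'$.

\begin{lemma}\label{l.tet}
If all $\Sigma_i$ are tetrahedra and $\Gamma$ is isotropic, there is a $\Gamma$-invariant solution which is non-zero on $\bigotimes[0,0]$.
\end{lemma}

\begin{proof}
Let $(q)_j=\prod_{i=1}^j(1-q^i)$, and $1/(q)_j=0$ for $j<0$. The tetrahedron index
\[I(m,n)=\sum_j\frac{(-1)^ju^{j(j+1)-(2j+n)m}}{(q)_j(q)_{j+n}}\]
satisfies \eqref{e.tet}, and $I(0,0)$ has constant term $1$. Let $r_1=(-1,0)$, $r_2=(0,1)$, $r_3=(1,-1)$, and write $x\in\BZ^2$ as $\sum x^{(i)}r_i$ with $\min_i x^{(i)}=0$. The order of $I(x)$ in $u$ is at least
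\begin{equation}\label{e.ord}
\big(x^{(1)}x^{(2)}+x^{(2)}x^{(3)}+x^{(3)}x^{(1)}\big)+x^{(3)}.
\end{equation}
For these facts see \cite{DGG} and \cite[Section 3]{Gar}. Substitution shows that
\[I_{r_1}(m,n)=u^{mn+n(n-1)}/(q)_{-n},\qquad I_{r_2}(m,n)=u^{-mn}/(q)_{-m}\]
also satisfy \eqref{e.tet} over $K$. The function $I_r$ is invariant under $T_r$, equals $1$ at $0$, and vanishes unless $\omega(r,x)\le0$.

View $\Gamma$ inside $(\BZ^2)^s$. Let $\cC$ be the set of real vectors each of whose $s$ components is a non-negative multiple of $r_1$ or of $r_2$. Choose $h^0\in\Gamma\cap\cC$ with maximal support $V\subset\{1,\dots,s\}$. Let $W_0$ be the product of the functions $I_r$ in the directions $r$ of $h^0_i$ for $i\in V$, and of $I$ for $i\notin V$. Let $\Gamma'\subset\Gamma$ consist of the $h$ with $\omega(h_i^0,h_i)=0$ for all $i\in V$. It acts on $W_0$ through its projection $\bar\Gamma$ to the components outside $V$, which is isotropic. The real span of $\bar\Gamma$ meets $\cC$ only in $0$. Otherwise the intersection would contain a non-zero element of $\bar\Gamma$, and adding a large multiple of $h^0$ to a lift of it would enlarge $V$.

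We claim that $W_1=\sum_{h\in\bar\Gamma}W_0\circ T_h$ converges $u$-adically at each $x$. We ignore the components in $V$. Let $h\to\infty$ with $h/|h|\to\xi$. If some $\xi_i$ is not on the ray through $r_1$, $r_2$ or $r_3$, then the order of the term grows quadratically. Otherwise the quadratic parts of \eqref{e.ord} at the points $x_i+h_i$ add up to at least
\[(1-o(1))\,|h|\sum_i|\omega(\xi_i,x_i+h_i)|\ \ge\ (1-o(1))\,|h|\,|\omega(\xi,x)|,\]
because $\omega(\xi,h)=0$. This compensates for the factor $u^{\omega(h,x)}$ up to $o(|h|)$. Since $\xi\notin\cC$, the linear parts of \eqref{e.ord} add up to at least a positive multiple of $|h|$. The claim follows. Also $W_1(0)$ has constant term $1$, since every term with $h\neq0$ has positive order.

Finally let $W=\sum_{h\in\Gamma/\Gamma'}W_1\circ T_h$. The class of $h$ is determined by the integers $\omega(h^0_i,h_i)$, $i\in V$, whose sum is $0$. The term vanishes at $x$ unless $\omega(h^0_i,h_i)\le-\omega(h_i^0,x_i)$ for all $i\in V$. So the sum is finite at each point, and $W(0)=W_1(0)\neq0$.
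\end{proof}

\subsection{Moves}
Fix a black triangle of $\Sigma$, the {\em root}. Call a vertex {\em free} if it is not on the root. We use three moves, none of which changes the root.
\begin{itemize}
\item A {\em flip} replaces the edge between two triangles of the same color by the other diagonal.
\item A {\em square move} reverses the colors of the four triangles at a free vertex of degree $4$, provided they alternate in color and their outer edges are distinct.
\item A {\em deletion} removes a free vertex of degree $2$ together with its two triangles, one black and one white, and identifies their outer edges.
\end{itemize}
These moves preserve \eqref{e.hall}. For a black flip, the two old triangles have only one vertex more than either new one. For a square move, the center lies on no other black triangle.

\begin{lemma}\label{l.red}
These moves reduce any taut sphere to the one with three vertices.
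\end{lemma}

\begin{proof}
Suppose there is a free vertex. It is enough to reach a free vertex with only one black corner, since white flips then allow us to delete it.

Put a six-valent point in each black triangle other than the root, and join consecutive black corners around each vertex of $\Sigma$. This gives a connected triple diagram in a disk with six endpoints, in the sense of \cite{ThD}. Its faces correspond to the vertices, the white polygons, and the edges between black triangles. A minimal diagram with six endpoints has no interior face, so ours is not minimal. By \cite[Theorem 6]{ThD}, a connected non-minimal diagram acquires a monogon face after a sequence of $2\leftrightarrow2$ moves. Since $\Sigma$ has no loops, such a face is a free vertex with one black corner.

A $2\leftrightarrow2$ move takes place at a bigon face. If this face is an edge, the move is a black flip. If it is a vertex, the move is a square move preceded by white flips, with two exceptions. The two black corners may be adjacent, or two adjacent outer edges may coincide. In the first case a black flip produces a free vertex with one black corner, and in the second there already is one.
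\end{proof}

\subsection{Non-vanishing}
A {\em matching} assigns to each black triangle other than the root one of its vertices, so that every free vertex is used exactly once. Let each of these triangles contribute $-1$ to the edge opposite its assigned vertex and $+1$ to its other two edges. Let the root contribute $+1$ to each of its edges. The total is an angle function $\tau_\mu$ of the matching $\mu$. Put
\[Z(\Sigma)=\sum_\mu[\tau_\mu]\in\cM(\Sigma).\]
This is a quantum analog of the hypertree determinant of Castravet and Tevelev \cite{CT}. For a tetrahedron it is $[\tau^0]$.

\begin{prop}\label{p.Z}
Every rooted taut sphere has an origin, vanishing on the edges between non-root black triangles, such that the following holds. For any finite family $\Sigma_i$ and any isotropic $\Gamma$, there is a $\Gamma$-invariant solution which is non-zero on $\bigotimes Z(\Sigma_i)$.
\end{prop}

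\begin{proof}
Fix a reduction of each sphere as in Lemma \ref{l.red}. For each move $\Sigma\to\Sigma'$ we will derive the statement for $\Sigma$ from the statement for $\Sigma'$, accompanied in the case of a flip by a tetrahedron which is not reduced further. On the sphere with three vertices $\cM$ is spanned by $Z$, all $T_h=1$, and all $Q_v=0$. So the proposition will follow from Lemma \ref{l.tet}.

A {\em white cell} is a white polygon together with all its edges, or a single edge between black triangles. Each edge lies in exactly one white cell. Fix an edge of the root. We use origins with the property
\begin{itemize}
\item[(O)] on each white cell not containing this edge, the sum of $\rho$ equals the number of triangles in the cell.
\end{itemize}
This is vacuous for three vertices. We define the origins backward along the reduction. Below, $\equiv$ denotes equality under the given invariant solution for the new family.

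\smallskip
{\em Flip.} Let $e$ be replaced by $f$, and regard $\Sigma$ as $\Sigma'$ with a tetrahedron attached. Put $\Psi[\tau]=[\sigma]\ot[\tau']$, where $\sigma_e=\sigma_f=\tau_e$, $\tau'_f=-\tau_e$, $\tau=\sigma+\tau'-1$ on the four sides, and $\tau=\tau'$ elsewhere. Relate the origins in the same way, taking $(1-\rho_e/2,1-\rho_e/2,\rho_e)$ on the tetrahedron. This correspondence of origins is bijective and preserves (O). For a black flip, (O) gives $\rho_e=0$.

Let $\Gamma'$ consist of all extensions of elements of $\Gamma$ to the edge $f$. The form $\omega$ is additive, so $\Gamma'$ is isotropic. The different choices of $\sigma$ are related by $T_{y_f}$, and modulo this operator $\Psi$ is equivariant. Thus composing with $\Psi$ takes $\Gamma'$-invariant solutions to $\Gamma$-invariant functionals.

Under $\Psi$, the operator $Y_e$ becomes $Y_3$, and the operator of a side $a$ becomes $Y_1Y'_a$ or $Y_2Y_a'$. At an end of $e$, with consecutive edges $a,e,b$, the three partial products in $Q_v$ become
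\[Y_2Y'_a+Y_3Y_2Y'_a\equiv Y'_a\qquad\text{and}\qquad Y_1Y_3Y_2Y'_bY'_a=Y'_bY'_a .\]
At an end of $f$, with consecutive edges $a,b$ in $\Sigma$, they become $Y_1Y'_a\equiv(1+Y_3^{-1})Y'_a$ and $Y_3^{-1}Y'_bY'_a$. The operator $Y'_a$ raises $\tau'_f$ by $2$, so $Y_3Y'_fY_a'\Psi=T_{y_f}Y'_a\Psi$. We may therefore replace $Y_3^{-1}Y'_a$ by $Y'_fY'_a$. In both cases $Q_v$ becomes $Q'_v$, so we obtain solutions.

We claim that
\begin{equation}\label{e.flip}
\Psi Z(\Sigma)\equiv[\tau^0]\ot Z(\Sigma').
\end{equation}
For a white flip this holds term by term. For a black flip, fix the matching outside the square. This leaves two of its vertices to be assigned. If they are adjacent, there is one term on each side and the terms agree. If they are the ends of $e$, there are two terms for $\Sigma$ and one term $\zeta$ for $\Sigma'$, and \eqref{e.tet} gives $([1,0]+[0,1])\ot\zeta\equiv[0,0]\ot\zeta$. If they are the ends of $f$, there is one term for $\Sigma$ and there are two terms $\zeta_1,\zeta_2$ for $\Sigma'$. Here $T_{y_f}([1,-1]\ot\zeta_1)=u[0,0]\ot\zeta_2$, and so
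\[[0,-1]\ot\zeta_1\equiv\big([0,0]+u^{-1}[1,-1]\big)\ot\zeta_1\equiv[0,0]\ot(\zeta_1+\zeta_2).\]

\smallskip
{\em Square move.} Let $p_1,\dots,p_4$ be the edges at the center $v$, and let $e_i$ be the outer edge between $p_i$ and $p_{i+1}$. Define $\tau\mapsto\tau'$ and $h\mapsto h'$ by
\[\tau'_{p_i}=\tau_{p_{i+2}},\qquad\tau'_{e_i}=\tau_{e_i}+\tau_{p_i}+\tau_{p_{i+1}}-1,\qquad h'_{p_i}=h_{p_{i+2}}+h_{e_{i-1}}+h_{e_i},\]
all other values being unchanged. Transform origins like angle functions; this is bijective and preserves (O). Substitution gives $h'\cdot(\tau'-\rho')=h\cdot(\tau-\rho)$. One checks on $h=y_{p_i}$ and $h=y_{e_i}$ that $(\tau+\partial h)'=\tau'+\partial h'$. Hence $\Psi[\tau]=[\tau']$ intertwines $T_h$ with $T_{h'}$, and the image of $\Gamma$ is isotropic.

By \eqref{e.prod}, $\Psi$ turns $Y_{p_i}$ into $Y'_{p_{i+2}}$, $Y_{e_1}$ into $Y'_{p_2}Y'_{p_1}Y'_{e_1}$, and $Y_{e_4}Y_{p_1}Y_{e_1}$ into $Y'_{e_4}Y'_{p_1}Y'_{e_1}$. So it preserves the image of $Q_v$. At the other end of $p_1$ the consecutive edges are $e_1,p_1,e_4$, and the relation $Q'_v$ gives
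\[(1+Y'_{p_3})Y'_{p_2}Y'_{p_1}Y'_{e_1}\equiv(1+Y'_{p_1})Y'_{e_1}.\]
The other three ends are the same. Thus solutions pull back to solutions.

A matching assigns $v$ to one of its two black triangles and an outer vertex to the other. Making the same two assignments in $\Sigma'$ is a bijection on matchings, and it changes $\tau_\mu$ by the displayed formula. Hence $\Psi Z(\Sigma)=Z(\Sigma')$.

\smallskip
{\em Deletion.} Let $p_1,p_2$ be the edges at the deleted vertex, and let $e_1,e_2$ be identified to $e$. Put $\Psi[\tau]=0$ unless $\tau_{p_1}=\tau_{p_2}=1$. In that case put $\Psi[\tau]=[\tau']$, with $\tau'_e=\tau_{e_1}+\tau_{e_2}+1$. Given $\rho'$, set $\rho_{p_i}=1$. The white cells through $e_1$ and $e_2$ have together one more triangle than the cell through $e$. So we can split $\rho'_e-1$ between $e_1$ and $e_2$ in such a way that (O) holds.

If $h_{e_1}=h_{e_2}$, then $\Psi$ intertwines $T_h$ with the corresponding operator on $\cM(\Sigma')$. By \eqref{e.prod}, $\Psi Y_{p_i}=\Psi$, and the product of the operators of the three consecutive edges $e_1,p_i,e_2$, in their order at the vertex, becomes $Y'_e$. So solutions pull back to solutions. Also $\Psi Z(\Sigma)=Z(\Sigma')$, since the deleted vertex must be assigned to its black triangle.

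Let $\Gamma_0=\{h\in\Gamma\mid h_{e_1}=h_{e_2}\}$. Its image is isotropic, so we get a $\Gamma_0$-invariant solution $W_0$, supported on $\tau_{p_1}=1$ and non-zero on $\bigotimes Z(\Sigma_i)$. The operator $T_h$ changes $\tau_{p_1}$ by $\pm(h_{e_1}-h_{e_2})$. Hence $\sum_{h\in\Gamma/\Gamma_0}W_0\circ T_h$ is a well-defined $\Gamma$-invariant solution, and it agrees with $W_0$ where $\tau_{p_1}=1$.
\end{proof}

\section{State sums}\label{s.state}

In this section $M=N_1\cup_SN_2$, where $N_1,N_2$ are as in Section \ref{s.spine}. We construct the form required in Proposition \ref{p.ext}, with $n=2g-2$.

\subsection{Colorings}
Let $X$ be a taut spine of $N=N_1$ or $N_2$. A {\em coloring} of a generic link diagram $L$ on $X$ assigns an integer to each face into which $L$ cuts the regions. The colors must differ by $\pm1$ across each arc, and have even sum on the three pages along a triple line. An oriented strand running close to a sheet of $S$ is {\em positive} if, seen from that sheet, the larger color is on its left.

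At a crossing let $a,a'$ be the colors of the two faces joined by the $A$-smoothing, and let $b,b'$ be the other two. The weight of the crossing is
\[A\ \text{ if }b\ne b',\qquad A^{-1}\ \text{ if }a\neq a',\qquad A^{1+a-b}+A^{-1-a+b}\ \text{ otherwise.}\]
Thus the weight is $0$ if the upper strand changes from positive to negative. If that strand stays positive, the weight is $A^{-\Delta}$, where $\Delta=\pm1$ is the change of color along it, and the jump across the lower strand is also unchanged.

Orient a triple line. Order its pages $(a,b,c)$ cyclically, so that across a positive strand going from $a$ to $b$ the colors increase along the line. Suppose a strand passes between $a$ and $b$, and let $c^-,c^+$ be the triples of colors before and after it on the line. Its weight is
\begin{equation}\label{e.line}
0\ \text{ if }c^+-c^-=(1,-1,0),\qquad A^{\frac12\det(c^-,c^+)}\ \text{ otherwise,}
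\end{equation}
and cyclically for the other pairs of pages. This does not depend on the orientation of the line. Again the weight is $0$ exactly when the strand changes from positive to negative.

Let $w(L,c)$ be the product of all these weights for a coloring $c$. Near a vertex of $X$ with sphere $\Sigma$, a coloring gives an element of $C(\Sigma)$. We orient $\Sigma$ by the cyclic orders of the triple lines directed toward the vertex, and write $\omega$ for the sum of the forms of all vertices.

\subsection{Ghosts}
A {\em ghost} is a generic oriented link diagram $G$ on $S$. We draw it on $X$ closer to $S$ than all other strands, and we require it to be positive everywhere. Let $\wri(G)$ be the sum of the exponents of the weights $A^{\pm1}$ at its crossings on $S$.

\begin{lemma}\label{l.ghost}
If $c$ colors $L$ and $z$ colors the ghost $G$, then
\[w(L\cup G,c+z)=A^{\wri(G)}u^{\omega(z,c)}\,w(L,c).\]
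\end{lemma}

\begin{proof}
Follow the value of $c+z/2$ on the left of $G$. The exponent of $A$ at a crossing with $L$ is minus the change of this value. The same is true at a crossing of two ghost strands on opposite sheets of $S$, if we add the changes along both strands. At a crossing on one sheet the two changes cancel. The total change around $G$ is zero. So the new crossings contribute the exponent $\wri(G)+\theta$, where $\theta$ is the sum of the changes of $c+z/2$ as $G$ passes from page to page.

At such a passage, let $\Delta z$ be the jump of $z$ along the triple line. For any triple $x$, the number $\frac12\det(x,\Delta z)$ is half the value of $x$ on the page that $G$ leaves minus half its value on the page that $G$ enters. By summation by parts, the exponent along a triple line increases by
\[\sum_G\tfrac12\det(c+z,\Delta z)+\sum_L\tfrac12\det(z,\Delta c)=\sum_G\tfrac12\det(2c+z,\Delta z)+\tfrac12\det(z,c)\Big|_{\rm start}^{\rm end}.\]
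Summed over all triple lines this is $-\theta+2\omega(z,c)$.
\end{proof}

Let $X_1,X_2$ be taut spines of $N_1,N_2$. Consider the pairs $(z_1,z_2)$ of colorings of one ghost on the two spines. Their values at the vertices form a group $\Gamma$. By Lemma \ref{l.ghost}, on either spine $2\omega(z,z')=\wri(G\cup G')-\wri(G)-\wri(G')$, where $G$ lies over $G'$. This is the intersection number of $G$ and $G'$, taken with opposite signs on the two sides of $S$. Hence $\Gamma$ is isotropic.

\subsection{Choice of angles}
\begin{lemma}\label{l.angle}
There are taut spines $X_1,X_2$, angle functions $\tau$ at their vertices, and a $\Gamma$-invariant solution $W$ such that $W(\bigotimes[\tau])\neq0$ and $\ind_\tau(R)\le0$ for every region.
\end{lemma}

\begin{proof}
Start with the spines of Proposition \ref{p.spine}, and choose roots. In each black polygon not containing the root, a matching leaves exactly two vertices which are not assigned to triangles of that polygon. Call the segment joining them its {\em chord}. Write $Z=\sum Z_\lambda$ according to the system $\lambda$ of chords. The proof of \eqref{e.flip} applies to each $Z_\lambda$ separately. If all chords in $\lambda$ are edges, then the matching is unique: each triangle gets the vertex facing away from the chord, or from the root. In that case $Z_\lambda=[\tau]$ with $\tau\le\tau^0$.

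For each sphere choose black flips $\Sigma^0\to\dots\to\Sigma^l$, outside the polygon of the root, such that every $\lambda$ consists of edges of some $\Sigma^j$. Replace the vertex by $l$ tetrahedral vertices and one vertex with sphere $\Sigma^l$. The new spines are taut. The old regions keep their $\tau^0$-indices, and the new ones have $\tau^0$-index $0$.

Apply Proposition \ref{p.Z} to the new spines. For some choice of $\lambda$ at each old vertex, $W$ is non-zero on the tensor product of the elements
\[[\tau^0]^{\ot l}\ot Z_\lambda(\Sigma^l)\equiv[\tau^0]^{\ot j}\ot\Psi^{l-j}Z_\lambda(\Sigma^j).\]
Take $j$ such that $\lambda$ consists of edges of $\Sigma^j$. Then the right side is a basis vector. Before $\Psi^{l-j}$ is applied all indices are non-positive. Each $\Psi$ preserves the existing indices and gives index $0$ to the new region.
\end{proof}

Fix these data. Orient the triple lines from black to white. Then $\tau_e$ is even exactly at the corners where this orientation reverses along the boundary of a region. So the indices are integers. At a vertex whose sphere has $m$ vertices we have $\frac12\sum(1-\tau_e)=m-3$, and it follows that the indices on $X_i$ add up to $\chi(X_i)=1-g$.

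Mark $-\ind_\tau(R)$ points in each region $R$. Their preimages are $2g-2$ points of $S$. Above each marked point, fix initial segments of two strands, one starting on each sheet of $S$, which leave in opposite directions. A tangle with these ends projects to a closed diagram through the marked points. We only allow colorings in which the initial segments are positive; this is one condition at each marked point. After an isotopy of the gluing, the points on $S$ agree for $X_1$ and $X_2$, and their initial segments continue each other.

The index of a face is given by \eqref{e.ind}, minus $\frac14$ for each corner at a crossing or at a passage through a triple line, plus $\frac12$ for each incidence with a marked point. Put
\[\widehat w(L,c)=w(L,c)\prod_{\text{faces }f}u^{-c(f)\ind(f)}\cdot\bigotimes_{\text{vertices}}T_c[\tau].\]

By the Poincar\'e--Hopf theorem each region carries a vector field which follows the oriented triple lines, winds at the corners as prescribed by $\tau$, and has as its only interior zeros saddles at the marked points. For a face of a ghost $G$, the index plus the number of marked points inside is the turning, relative to this field, of the arcs of $G$ on its boundary. Hence $\sum z(f)\ind(f)$ is the rotation number $r(G)\in\BZ$ of $G$ relative to the lift of the field to $S$. By Lemma \ref{l.ghost},
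\begin{equation}\label{e.ghost}
\widehat w(L\cup G,c+z)=A^{\wri(G)}u^{-r(G)}\,T_z\,\widehat w(L,c).
\end{equation}

\subsection{The bilinear form}
Let $L_1,L_2$ be diagrams of tangles in $N_1,N_2$. A {\em state} is a ghost $G$ together with colorings $c_i$ of $L_i\cup G$ on $X_i$, for $i=1,2$. Its weight is
\[W\Big(\bigotimes_{i=1,2}A^{-\wri_i(G)}u^{r_i(G)}\,\widehat w(L_i\cup G,c_i)\Big).\]

The weight depends only on the jumps of the colors across $L_1$ and $L_2$. Indeed, it is unchanged by crossing changes in $G$. By \eqref{e.ghost} and the invariance of $W$, it is unchanged when we add a ghost colored on both spines, since its intersection numbers with $G$ cancel between the two sides. Now let $(G,c)$ and $(G',c')$ have the same jumps. Then $c-c'$ colors $G\cup-G'$. Adding this to $(G',c')$ gives $(G,c)$ with two opposite parallel copies of $G'$ added.

Let $b(L_1,L_2)$ be the sum of these weights over the finitely many systems of jumps which come from a state.

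\begin{lemma}\label{l.inv}
The form $b$ is defined on the skein modules of tangles.
\end{lemma}

\begin{proof}
Each relation takes place in a small ball. We can move the ghost away from this ball and fix the colors outside it. It then suffices to compare the sums over the colors inside.

The crossing weights are those obtained by expanding a crossing into its two smoothings, and a trivial loop gives $u+u^{-1}$. So the skein relations and the framed Reidemeister moves hold inside the regions. We list the other events in a generic isotopy. Along a triple line we omit the common factor $A^{\frac12\det(c^-,c^+)}$ given by the colors at the two ends of the ball, and we record jumps in the direction of the line.

(1) {\em A strand passes a marked point.} It passes between the two initial segments. The crossing weight changes from $A^{\pm1}$ to $A^{\mp1}$, and the colors at the marked point change by $\mp1$. These changes cancel.

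(2) {\em A finger is pushed from page $a$ into page $b$.} By \eqref{e.line}, the only non-zero coloring has equal jumps in both pages. The factors $u^{\pm1/2}$ coming from the two pages cancel. By the skein relation, crossings also slide from $a$ to $b$.

(3) {\em A strand passes through a triple line.} A passage between $a$ and $b$, with jumps $(\delta,\ve)$, is replaced by a passage between $c$ and $a$ followed on the line by one between $b$ and $c$. If $\eta$ is the first jump in page $c$, the weight is $A^{-\eta+(\delta\ve+\delta\eta-\ve\eta)/2}$. For $(\delta,\ve)\ne(1,-1)$ only $\eta=-1$ is allowed, and the weight is $A^{3/2}$. For $(\delta,\ve)=(1,-1)$ both values of $\eta$ give $A^{-1/2}$, and they cancel. So the move multiplies the sum by $A^{3/2}$. We compare this with the framing in (4).

(4) {\em Two passages with a common page $a$ change order.} Let $w_1$ be the weight when the passage between $a,b$ precedes the one between $c,a$, and $w_2$ the weight for the other order. Let $w_3$ be the weight for the first order with a cup and a cap inserted in page $a$. Resolving the crossing created by the move, we must show $w_2=Aw_1+A^{-1}w_3$.

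Let $\delta_1,\delta_2$ be the jumps in page $a$, and $\ve,\eta$ those in $b,c$. If $\delta_1=\delta_2$, then $w_3=0$, and $(w_1,w_2)$ is $(0,0)$ or $(A^{-1/2},A^{1/2})$. Otherwise \eqref{e.line} and (3) give the following values of $(w_1,w_2,w_3)$, which satisfy the identity.
\[\begin{array}{c|cc}
&(\ve,\eta)=(1,-1)&(\ve,\eta)\neq(1,-1)\\\hline
(\delta_1,\delta_2)=(1,-1)&(A^{1/2},A^{3/2},0)&(0,A^{-1/2},A^{1/2})\\
(\delta_1,\delta_2)=(-1,1)&(A^{-3/2},A^{-1/2},0)&(A^{1/2},0,A^{5/2})
\end{array}\]
Capping off the two strands in page $a$ shows that the two possible orders in (3) differ by a kink, of value $A^{-3}$. These two orders are mirror images, so they differ from the direct passage by opposite half twists. Their factors $A^{\pm3/2}$ therefore agree with the framing.

(5) {\em A strand passes a vertex of $X$.} It is enough to slide a strand across the disk of $S$ belonging to a vertex $v$ of the sphere $\Sigma$. Afterwards it runs through the corners $e_0,e_1,\dots,e_d=e_0$ around $v$. Let $s_j$ be the jump toward the vertex in the corner $e_j$. By \eqref{e.line}, the weight is zero unless the sequence $s_j$ is non-increasing.

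If $s_0=s_d$, the coloring at $\Sigma$ changes by a vertex vector, and the face factor changes by $u^{-s_0(\sum\tau_e/2-1)}=1$. So we get the weight before the slide. If $s_0\neq s_d$ there is no coloring before the slide, and we must show that the sum vanishes. We may assume $s_0=1$. The colorings at $\Sigma$ are $c_1,\dots,c_d$, with $c_{j+1}=c_j+y_{e_j}$. From $c_j$ to $c_{j+1}$ the face factor changes by $u^{-\tau_{e_j}}$, and the weights \eqref{e.line} change by $u^{1+\omega(c_j,y_{e_j})}$. On the other hand
\[Y_eT_c[\tau]=u^{1-\tau_e+\omega(c,y_e)}\,T_{c+y_e}[\tau].\]
So the sum is a multiple of $Q_vT_{c_1}[\tau]$, on which $W$ vanishes.
\end{proof}

\begin{lemma}\label{l.b}
The form $b$ is non-zero and satisfies (i) and (ii) of Proposition \ref{p.ext}.
\end{lemma}

\begin{proof}
Let $L_i$ consist of a small circle through each marked point. There is one system of jumps. It comes from the state with empty ghost and color $0$ outside the circles. So $b(L_1,L_2)$ is a power of $A$ times $W(\bigotimes[\tau])\neq0$.

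A turnback can be drawn along $S$, above all other strands of its tangle. It is positive where it leaves one endpoint, so in a state of non-zero weight it stays positive. The same holds for the opposite orientation, starting from the other endpoint. This is impossible, which proves (i).

Let $\beta$ be the push along a simple curve $H$, with the framing given by $S$. A diagram of $x\beta$ is obtained from a diagram of $x$ by drawing $H$ over one initial segment and smoothing this crossing according to the orientations. As before, the new part of the strand is positive. So the states of $(x\beta,y)$ with ghost $G$ correspond to colorings of $x\cup G\cup H$ and $y\cup G$. In the same way, the states of $(x,\beta y)$ with ghost $G\cup H$ correspond to colorings of $x\cup G\cup H$ and $y\cup G\cup H\cup-H$. The pair $H\cup-H$ can be removed by \eqref{e.ghost}.

This matches the terms of $b(x\beta,y)$ with those of $b(x,\beta y)$. Their normalizations differ by rotation numbers of copies of $H$, and by the intersection numbers of $G$ and $H$ on the two sides, which cancel. Each of the two smoothed crossings accounts for a fixed factor $A^{\pm1}$. So the ratio of matching terms is a fixed integer power of $u$. This proves (ii).
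\end{proof}

\section{Failure of finite generation}\label{s.end}

\begin{theorem}\label{t.span}
Let $S$ be an incompressible surface of genus $g\geq2$ in an irreducible rational homology sphere $M$. Then $\cS(M)\ot\BF_2(A)$ is spanned by the links meeting $S$ in at most $2g-2$ points, and not by those meeting $S$ in fewer points.
\end{theorem}

\begin{proof}
The surface separates $M$ into irreducible manifolds $N_1,N_2$, and $H_2(N_i;\BZ)=0$ by the Mayer--Vietoris sequence. Lemmas \ref{l.inv} and \ref{l.b} and Proposition \ref{p.ext} prove the statement over $K$. It descends to the subfield $\BF_2(A)$.
\end{proof}

\begin{theorem}\label{t.main}
If a closed oriented irreducible 3-manifold $M$ contains an incompressible surface $S$ of genus at least $2$, then $\cS(M)$ is not finitely generated over $\BZ[A^{\pm1}]$. The same is true of $\cS(M)/2\cS(M)$.
\end{theorem}

\begin{proof}
Suppose $\cS(M)/2\cS(M)$ is finitely generated. Then the algebra $B$ of Section \ref{s.skein} is finite dimensional. So $\pi_1(M)$ has finitely many characters over $\overline{\BF}_2$, and $M$ is a rational homology sphere. Let $V$ be the quotient of $\cS(M)/2\cS(M)$ by the span of the links disjoint from $S$. It is a finitely generated module over $\BF_2[A^{\pm1}]$, and $V=(A-1)V$ by Proposition \ref{p.class}. By Nakayama's lemma $V\ot\BF_2(A)=0$. Since $2g-2>0$, this contradicts Theorem \ref{t.span}.
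\end{proof}

\end{document}
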